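\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ram}{\operatorname{Ram}}

\begin{document}

\title{A Malmquist--Steinmetz theorem for difference equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a difference equation
\[
\sum_{I\in\A}a_I(z)\,f(z)^{I_0}f(z+1)^{I_1}\cdots f(z+n)^{I_n}=0
\]
of any order $n$, whose order cannot be lowered by a monomial substitution and whose coefficients are very general polynomials of large degree. It is proved that this equation has a transcendental meromorphic solution if and only if it is of degree one in $f(z)$ or in $f(z+n)$. No growth condition is imposed. The necessity follows from a theorem on equations with arbitrary nonlinear terms, in which one general coefficient is enough: if some prolongation of the equation is a variety of general type, then its meromorphic solutions grow no faster than the coefficients. Two explicit determinants formed from Schwarzian derivatives give a test for this hypothesis. For general coefficients, these results carry the Malmquist--Steinmetz theory of difference equations from the first order to all orders.
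\end{abstract}

\section{Introduction}\label{intro}

Malmquist's theorem \cite{Malmquist} states that $f'=R(z,f)$, with $R$ rational in both arguments, can have a transcendental meromorphic solution only if it is a Riccati equation. Steinmetz \cite{Steinmetz} and Bank and Kaufman \cite{BK} extended this to $(f')^m=R(z,f)$ by means of Nevanlinna theory. Difference equations have meromorphic solutions far more often. By results of Shimomura \cite{Shimomura} and Yanagihara \cite{Yanagihara}, the equation $f(z+1)=R(f(z))$ has a non-trivial one for every non-constant rational $R$; see \cite{HKLM} for recent work on variable coefficients. Most difference analogues of Malmquist's theorem therefore follow Ablowitz, Halburd and Herbst \cite{AHH} and assume that the solution has finite order; see, e.g., \cite{HK,HKLRT}. Zhang and Korhonen \cite{KZ,ZK,ZK2} showed that an implicit equation needs no such assumption. If
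\begin{equation}\label{first}
f(z+1)^m=R(z,f(z))
\end{equation}
has a transcendental meromorphic solution of any growth, then it either reduces to an explicit equation, in the forward or the backward direction, or belongs to a finite list of exceptional types.

Their proof rests on Yamanoi's second main theorem \cite{Yamanoi}, which is a one-dimensional result. For an equation of order $n$, the consecutive values of a solution describe an entire curve in a variety of dimension $n$. The statement that should replace Yamanoi's theorem then contains the Green--Griffiths conjecture \cite{GG}, which is open already for $n=2$. Hyperbolicity theorems such as Brotbek's \cite{Brotbek} apply to general autonomous equations, but only when the degrees are very large. We know of no earlier result that locates the boundary between existence and non-existence of meromorphic solutions in order $n\geq2$.

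In this paper we find that boundary in every order, for equations with general coefficients. Let $n\geq1$, let $\A\subset\mathbb{Z}^{n+1}$ be a finite set, and consider
\begin{equation}\label{sparse}
\sum_{I\in\A}a_I(z)\,f(z)^{I_0}f(z+1)^{I_1}\cdots f(z+n)^{I_n}=0 .
\end{equation}
We normalize $\A$ so that $\min_{I}I_i=0$ for every $i$, and we put $d_i=\max_I I_i$. The equation has order $n$, so $d_0,d_n\geq1$. Write $I(t)=I_0+I_1t+\cdots+I_nt^n$. We call $\A$ \emph{primitive} if the polynomials $I(t)-J(t)$, $I,J\in\A$, have no common zero. If $\A$ is not primitive, then a monomial substitution lowers the order of \eqref{sparse}; see section~\ref{discussion}. A property holds for \emph{very general} polynomials of degree at most $e$ if it holds outside a countable union of proper algebraic subsets of the space of their coefficients. Our results on \eqref{sparse} combine into the following statement.

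\begin{theorem}\label{main}
Let $\A$ be primitive. There is an integer $e_0$ such that, for every $e\geq e_0$ and very general polynomials $a_I$ of degree at most $e$, equation \eqref{sparse} has a transcendental meromorphic solution if and only if $d_0=1$ or $d_n=1$.
\end{theorem}

Any $\A$ that contains $(0,\dots,0)$ and $(1,0,\dots,0)$ is primitive. So the theorem covers the general algebraic difference equation of given degrees, and also
\[
f(z+n)^m=R(z,f(z),\dots,f(z+n-1)),
\]
which is the higher-order form of \eqref{first}. Some restriction on the coefficients is necessary, since $\sin(\pi z/(2n))$ solves $f(z+n)^2+f(z)^2=1$. We do not list the exceptional coefficients, so Theorem~\ref{main} does not contain the classification in \cite{ZK}.

The non-existence part is a special case of Theorem~\ref{gentype} below, which allows arbitrary nonlinear terms and meromorphic coefficients. In particular, that theorem applies to
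\begin{equation}\label{forced}
Q(z,f(z),\dots,f(z+n))=a(z),
\end{equation}
where $Q$ is a given rational function and only $a$ is general.

Our tools are the lemma on the logarithmic derivative (see \cite{Hayman}, whose notation we use) and a theorem of Demailly. A \emph{jet differential} of order $k$ on a complex projective manifold $\X$, with values in a line bundle $\mathcal{M}$, assigns to the $k$-jet of each germ $\gamma:(\C,0)\to\X$ an element of $\mathcal{M}_{\gamma(0)}$. In local coordinates it is required to be a polynomial in $\gamma'(0),\dots,\gamma^{(k)}(0)$ with holomorphic coefficients. A smooth projective variety is of \emph{general type} if its canonical class is big.

\begin{theorem}[Demailly \cite{Demailly}; see also \cite{Cadorel}]\label{demailly}
Let $\X$ be a complex projective manifold of general type and let $L$ be an ample line bundle on $\X$. For some positive integers $k$ and $s$, there is a non-zero jet differential of order $k$ on $\X$ with values in $L^{-s}$.
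\end{theorem}

This gives one differential equation for the entire curves in $\X$, and the difficulty in the Green--Griffiths conjecture is to get further. For a solution of a difference equation, however, every shift of that differential equation holds as well. Enough shifts eliminate the solution and leave a condition on the coefficients alone. This gain of codimension is related in spirit to the technique of Riedl and Yang \cite{RY} and Coskun and Riedl \cite{CR}. To decide when Theorem~\ref{demailly} applies, we use a non-Archimedean form of the Kraus--Nehari bound for the Schwarzian derivative of a univalent function \cite{Nehari}.

Section~\ref{lemmas} introduces the prolongations of an equation and proves four lemmas. Equations with arbitrary nonlinear terms are treated in section~\ref{arbitrary}, and equation \eqref{sparse} in section~\ref{sparsesec}. Section~\ref{discussion} deals with non-primitive $\A$ and says what remains open.

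From now on we write $f_j=f(z+j)$. All estimates for characteristic functions are understood as $r\to\infty$ outside a set of finite linear measure.

\section{Lemmas on the prolongations}\label{lemmas}

Let $l\geq1$, and let $P_0,\dots,P_l\in\C[z,x_0,\dots,x_n]$ have no common factor. We assume that $P_1,\dots,P_l$ are non-zero, but we allow $P_0=0$. Put
\[
P(z,\mathbf{a},x_0,\dots,x_n)=P_0+a_1P_1+\cdots+a_lP_l,\qquad \mathbf{a}=(a_1,\dots,a_l),
\]
and assume that $P$ has positive degree in both $x_0$ and $x_n$. We study the equation
\begin{equation}\label{eq}
P(z,\mathbf{a}(z),f_0,\dots,f_n)=0
\end{equation}
with meromorphic coefficients $a_1(z),\dots,a_l(z)$. A meromorphic solution is \emph{proper} if $P_\nu(z,f_0,\dots,f_n)\not\equiv0$ for some $\nu\geq1$. Any other solution satisfies \eqref{eq} for all choices of $\mathbf{a}$.

For each $\nu\geq1$, the relation $P=0$ can be written as $a_\nu=Q_\nu$, where
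\[
Q_\nu=-\frac{P-a_\nu P_\nu}{P_\nu}
\]
does not involve $a_\nu$. This fraction is in lowest terms, so $Q_\nu$ depends on both $x_0$ and $x_n$. Let $\{u,x\}=u'''/u'-\frac32(u''/u')^2$ denote the Schwarzian derivative, and define
\begin{equation}\label{schw}
S_\nu^+=-\frac{\{Q_\nu,x_n\}}{(\partial Q_\nu/\partial x_n)^2},\qquad
S_\nu^-=-\frac{\{Q_\nu,x_0\}}{(\partial Q_\nu/\partial x_0)^2}.
\end{equation}
Thus $S^+_\nu$ is the Schwarzian derivative with respect to $a_\nu$ of the root $x_n$ of $P$, and $S_\nu^-$ is that of the root $x_0$.

Next we iterate the equation formally. Let $x_j$ and $a_{j2},\dots,a_{jl}$, $j\in\mathbb{Z}$, be indeterminates over $\C(z)$. Put $\mathbf{a}_j=(a_{j1},\dots,a_{jl})$, where $a_{j1}$ is defined by
\[
P(z+j,\mathbf{a}_j,x_j,\dots,x_{j+n})=0 .
\]
Since this relation is linear in $\mathbf{a}_j$, any index $\nu$ can play the role of the index $1$. Let $S^\pm_{j\nu}$ be the value of $S_\nu^\pm$ at $(z+j,\mathbf{a}_j,x_j,\dots,x_{j+n})$. For $s\leq t$ put
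\[
k_{s,t}=\C(z,\mathbf{a}_s,\dots,\mathbf{a}_{t-1}),\qquad F_{s,t}=k_{s,t}(x_s,\dots,x_{t+n-1}),
\]
and write $k_m=k_{0,m}$ and $F_m=F_{0,m}$. The shift of $z$ and of all indices by $1$ maps $F_{s,t}$ isomorphically onto $F_{s+1,t+1}$.

The field $F_{s,t}$ has transcendence degree $(t-s)l+n$ over $\C(z)$. Because $Q_\nu$ depends on $x_0$ and $x_n$, it is algebraic over the field generated by $k_{s,t}$ and any $n$ consecutive elements among $x_s,\dots,x_{t+n-1}$. Hence these $n$ elements and the $a_{j\nu}$, $s\leq j<t$, form a transcendence basis.

A smooth projective model $X_m$ of $F_m$ over $k_m$ is called the $m$-th \emph{prolongation} of \eqref{eq}. It has dimension $n$, and whether it is of general type does not depend on the model. For $n=1$, general type means genus at least two.

The first lemma shows that the poles of the Schwarzian derivatives force ramification.

\begin{lemma}\label{poles}
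Let $Y$ and $Y'$ be smooth projective models of $F_{s,t}/k_{s,t}$ and of $F_{s,t+1}/k_{s,t+1}$, such that the inclusion of fields gives a morphism $\varphi:Y'\to Y\otimes k_{s,t+1}$. Let $\Ram\geq0$ be the divisor of its Jacobian determinant, so that $K_{Y'}=\varphi^*K_Y+\Ram$. Then the polar divisor of $S^+_{t\nu}$ on $Y'$ is at most $4\Ram$ for every $\nu$. The same holds for $S^-_{s-1,\nu}$ if $Y'$ is a model of $F_{s-1,t}/k_{s-1,t}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first assertion. Write $x=x_{t+n}$, $a=a_{t\nu}$ and $S=S^+_{t\nu}$. Let $E$ be the field generated over $F_{s,t}$ by the $a_{t\mu}$ with $\mu\neq\nu$. Then $F_{s,t+1}=E(x)$ with $x$ transcendental over $E$, and $a=A(x)/B(x)$ is a non-constant rational function of $x$ over $E$. If $D$ is the derivation of $E(x)$ over $E$ with $Da=1$, then
\[
S=\frac{D^3x}{Dx}-\frac32\left(\frac{D^2x}{Dx}\right)^2 .
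\]
Fix a prime divisor of $Y'$, with valuation $v$, local ring $\mathcal{O}$ and uniformizer $\varpi$, and let $p$ be its multiplicity in $\Ram$. We must show that $v(S)\geq-4p$. Since $S$ is unchanged when $x$ is replaced by $1/x$, we may assume that $x\in\mathcal{O}$.

We first claim that $v(Dg)\geq-p$ for $g\in\mathcal{O}$. Choose \'etale coordinates $u_1,\dots,u_n$ on $Y'$ near the generic point of the divisor, and \'etale coordinates $y_1,\dots,y_n\in F_{s,t}$ on $Y$ near its image. Then $y_i\in\mathcal{O}$, and $\det(\partial y_i/\partial u_j)$ has valuation $p$. The restriction of $D$ to $k_{s,t+1}$ extends to a derivation $D_0$ of $\mathcal{O}$ with $D_0u_j=0$, and we can write $D-D_0=\sum_j c_j\,\partial/\partial u_j$. Since $Dy_i=0$, we have
\[
\sum_jc_j\frac{\partial y_i}{\partial u_j}=-D_0y_i\in\mathcal{O},\qquad i=1,\dots,n .
\]
Cramer's rule gives $v(c_j)\geq-p$, and the claim follows.

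If $p=0$, then $D$ preserves $\mathcal{O}$. If $p\geq1$, we write an arbitrary $g\neq0$ as a unit times a power of $\varpi$ and obtain $v(Dg)\geq v(g)-p-1\geq v(g)-2p$. In both cases $v(D^ix)\geq-2pi$ for all $i\geq0$. So, with $\delta=\varpi^{2p}$, the series
\[
\xi(\tau)=\sum_{i\geq0}b_i\tau^i,\qquad b_i=\frac{\delta^iD^ix}{i!},
\]
has coefficients in $\mathcal{O}$. It converges in the open unit disc of the completed algebraic closure of $(E(x),v)$. Taylor expansion is a ring homomorphism which fixes $E$, and therefore
\[
A(\xi(\tau))=(a+\delta\tau)B(\xi(\tau)).
\]
If $\xi(\tau_1)=x$, this identity and $A(x)=aB(x)$ give $\tau_1=0$. Also $b_1\neq0$. Hence the series $b_1+b_2\tau+b_3\tau^2+\cdots$ has no zero in the open unit disc. Its Newton polygon then shows that $v(b_i)\geq v(b_1)$ for all $i\geq1$. It follows that
\[
\delta^2S=6\,\frac{b_3}{b_1}-6\left(\frac{b_2}{b_1}\right)^2\in\mathcal{O},
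\]
that is, $v(S)\geq-4p$.
\end{proof}

Ramification in both directions accumulates until the canonical class becomes big.

\begin{lemma}\label{big}
Suppose that for some $m_0\geq1$, and for each of the two signs, $F_{m_0}$ is algebraic over the field
\[
k_{m_0}\bigl(S^\pm_{j\nu}:\ 0\leq j<m_0,\ 1\leq\nu\leq l\bigr).
\]
Then $X_m$ is of general type for some $m$.
\end{lemma}

\begin{proof}
We write $\Delta\succeq\Delta'$ if a positive multiple of $\Delta-\Delta'$ is linearly equivalent to an effective divisor. All models are chosen so that those of the functions $x_j$ and $S^\pm_{j\nu}$ which belong to their function fields are morphisms to $\Pj^1$. Let $H_j$ be the polar divisor of $x_j$, and let $\Sigma_j^\pm$ be the sum over $\nu$ of the polar divisors of the $S^\pm_{j\nu}$. These divisors, and the relation $\succeq$, are compatible with pull-back and with extension of the ground field.

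By hypothesis, the functions $S^\pm_{j\nu}$ with a given sign define a generically finite map from $X_{m_0}$ to a product of projective lines. Hence $\sum_{j<m_0}\Sigma^\pm_j$ is big. By Kodaira's lemma there is an integer $M\geq1$ such that, for both signs,
\begin{equation}\label{block}
M\sum_{j=0}^{m_0-1}\Sigma_j^\pm\ \succeq\ \sum_{j=0}^{m_0+n-1}H_j .
\end{equation}
The same holds after any shift of the indices.

Take an integer $p>8lM$ and put $m=pm_0$. Fix $c=im_0$ with $0\leq i<p$. Start from the model $(\Pj^1)^n$ of $F_{c,c}$, whose canonical class is $-2(H_c+\cdots+H_{c+n-1})$. Adjoin, one at a time, the equations with indices $c,c+1,\dots,m-1$ and then those with indices $c-1,\dots,0$. At each step choose a model as in Lemma~\ref{poles}. The step with index $j$ adds at least $\Sigma_j^+/(4l)$ to the canonical class if $j\geq c$, and at least $\Sigma^-_j/(4l)$ if $j<c$.

Now extend all ground fields to $k_m$. Let $X$ be a model of $F_m$ that dominates all the models used, for all $i$, including those carrying the shifts of \eqref{block}. Passing to a higher model only increases the canonical class, so
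\[
K_X\ \succeq\ -2(H_c+\cdots+H_{c+n-1})+\frac1{4l}\Bigl(\sum_{c\leq j<m}\Sigma_j^++\sum_{0\leq j<c}\Sigma_j^-\Bigr).
\]
Put $B_i=\sum_{j=im_0}^{(i+1)m_0+n-1}H_j$ and $B=B_0+\cdots+B_{p-1}$. Applying \eqref{block} to each of the $p$ blocks of indices, we get
\[
K_X\succeq-2B_i+\frac{B}{4lM},\qquad i=0,\dots,p-1 .
\]
Summation over $i$ gives $pK_X\succeq\bigl(p/(4lM)-2\bigr)B$. The coefficient is positive and $B$ is big, so $K_X$ is big.
\end{proof}

The next lemma is the standard estimate for jet differentials; compare \cite{HVX}. We include the short proof. For a holomorphic curve $g:\C\to\X$ and a line bundle $\mathcal{M}$ on $\X$, let $T_{\mathcal{M}}(r,g)$ be the characteristic function of $g$ with respect to $\mathcal{M}$.

\begin{lemma}\label{jet}
Let $\X$ be a complex projective manifold with an ample line bundle $L$, and let $\omega$ be a jet differential with values in $\mathcal{M}^{-1}$. If $g:\C\to\X$ is holomorphic and $\omega(g)\not\equiv0$, then
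\[
T_{\mathcal{M}}(r,g)\leq O\bigl(\log r+\log^+T_L(r,g)\bigr).
\]
\end{lemma}

\begin{proof}
Since $\omega(g)$ is a non-zero holomorphic section of $g^*\mathcal{M}^{-1}$, Jensen's formula gives
\[
T_{\mathcal{M}}(r,g)\leq\frac1{2\pi}\int_0^{2\pi}\log^+\|\omega(g)(re^{i\theta})\|\,d\theta+O(1).
\]
Cover $\X$ by finitely many compact sets, each contained in a Zariski open set on which $\mathcal{M}$ is trivial and certain regular functions $u$ are \'etale coordinates. The functions $u$ are bounded on the corresponding compact set. Therefore
\[
\log^+\|\omega(g)\|\leq O\Bigl(1+\sum_{u}\sum_{i=1}^k\log^+\Bigl|\frac{(u\circ g)^{(i)}}{u\circ g}\Bigr|\Bigr),
\]
where $k$ is the order of $\omega$ and the sum is over those $u$ for which $u\circ g$ is defined and non-constant. As $T(r,u\circ g)=O(T_L(r,g)+1)$, the lemma on the logarithmic derivative finishes the proof.
\end{proof}

By a \emph{relation} we mean a non-zero polynomial $\Phi$ in $z$ and in finitely many of the variables $a_\nu^{(i)}(z+j)$, $i,j\geq0$. For given meromorphic coefficients, its value is a meromorphic function $\Phi[\mathbf{a}]$. The last lemma turns a differential equation for a solution into a relation for the coefficients.

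\begin{lemma}\label{elim}
Fix $\nu$, $m$ and $k$. Let $\Omega$ be a non-zero polynomial in $z$ and in the derivatives of orders $0,\dots,k$ of
\[
f(z+j)\quad(0\leq j<m+n),\qquad a_\mu(z+j)\quad(0\leq j<m,\ \mu\neq\nu).
\]
There is a relation $\Phi$ with the following property. If $f$ is a meromorphic solution of \eqref{eq} with $P_\nu(z,f_0,\dots,f_n)\not\equiv0$, and $\Omega$ vanishes identically for $f$ and $\mathbf{a}$, then $\Phi[\mathbf{a}]\equiv0$.
\end{lemma}

\begin{proof}
Put $p=(k+1)n+1$ and $N=p(m+n)-n$. Consider the affine space over $\C(z)$ whose coordinates are the derivatives of orders $0,\dots,k$ of $f(z+j)$, $0\leq j<N+n$, and of $a_\mu(z+j)$, $0\leq j<N$, $\mu\neq\nu$. Its dimension is $(k+1)(Nl+n)$.

The $p$ shifts of $\Omega$ by $0,\,m+n,\dots,(p-1)(m+n)$ are non-zero polynomials in pairwise disjoint sets of these coordinates. Their common zero set $Z$ is therefore empty or of codimension $p$. Hence
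\[
\dim Z<(k+1)Nl .
\]
Let $Z'$ be the part of $Z$ where the shifts of $P_\nu$ by $0,\dots,N-1$ do not vanish. The equation $a_\nu=Q_\nu$, with its shifts and derivatives, expresses each $a_\nu^{(i)}(z+j)$, $i\leq k$, $j<N$, as a regular function on $Z'$. We thus obtain a morphism from $Z'$ to the affine space of dimension $(k+1)Nl$ with coordinates
\[
a^{(i)}_\mu(z+j),\qquad 0\leq i\leq k,\quad 0\leq j<N,\quad 1\leq\mu\leq l .
\]
Its image lies in a hypersurface $\Phi=0$, and we may clear the denominators of $\Phi$.

If $\Omega$ vanishes identically for $f$ and $\mathbf{a}$, so do all its shifts. Then $f$ and $\mathbf{a}$ define a point of $Z'$ with coordinates in the field of meromorphic functions, and so $\Phi[\mathbf{a}]\equiv0$.
\end{proof}

\section{Equation \eqref{eq} with arbitrary nonlinear terms}\label{arbitrary}

\subsection{Equation \eqref{eq} with a prolongation of general type}

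In this case, a solution that grows faster than the coefficients can exist only if the coefficients satisfy one fixed relation.

\begin{theorem}\label{gentype}
Suppose that $X_m$ is of general type for some $m\geq1$. There are a constant $C$ and a relation $\Phi$, depending only on $P$ and $m$, with the following property. If $\Phi[\mathbf{a}]\not\equiv0$, then every proper meromorphic solution of \eqref{eq} satisfies
\begin{equation}\label{estimate}
T(r,f)\leq C\sum_{j=0}^{m-1}\sum_{\nu=1}^lT(r,a_\nu(z+j))+O(\log r).
\end{equation}
Moreover, for every sufficiently large $e$ there is a non-empty Zariski open set of polynomial coefficients $\mathbf{a}$ of degree at most $e$ for which all proper meromorphic solutions are rational.
\end{theorem}

We stress that no non-degeneracy condition other than properness is imposed on $f$. The theorem also covers solutions that satisfy a difference equation of lower order, or an algebraic differential equation.

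\begin{proof}[Proof of Theorem~\ref{gentype}]
Let $\X$ be a smooth projective model of $F_m$ over $\C$ on which the $x_j$ are morphisms and on which $(z,\mathbf{a}_0,\dots,\mathbf{a}_{m-1})$ defines a morphism $\pi:\X\to\Pj^{ml+1}$. Let $L$ be an ample line bundle on $\X$, and put $H=\pi^*\mathcal{O}(1)$.

The generic fibre of $\pi$ is a model of $F_m/k_m$, so $K_\X$ is big on it. Thus $K_\X^{\,b}\otimes L^{-1}$ has a non-zero section on the generic fibre for some $b\geq1$. This section extends to $\X$ after twisting by a power of $H$. Hence $K_\X\otimes H^t$ is big for some $t\geq1$.

Let $\Delta$ be the pull-back by $\pi$ of a general hypersurface of degree $2t$. It is smooth by Bertini's theorem. The double cover $\rho:\X'\to\X$ branched along $\Delta$ is a connected projective manifold with $K_{\X'}=\rho^*(K_\X\otimes H^t)$, so it is of general type. By Theorem~\ref{demailly}, there is a non-zero jet differential $\omega'$ on $\X'$, of some order $k$, with values in $\rho^*L^{-s}$ for some $s\geq1$.

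The product of $\omega'$ and its transform under the covering involution is non-zero and invariant. It descends to an algebraic jet differential on $\X\setminus\Delta$. After multiplying by a power of the equation of $\Delta$, we get a non-zero jet differential $\omega$ on $\X$ with values in
\[
L^{-2s}\otimes H^{c}
\]
for some $c\geq0$.

Call a germ $\gamma(\tau)$ in $\X$ \emph{standard} if its $z$-coordinate is $z_0+\tau$ for some $z_0\in\C$. A general $k$-jet is that of $\gamma\circ\phi$, where $\gamma$ is standard and $\phi$ is a local biholomorphism of $(\C,0)$. So there is a fixed $\phi$ for which $\gamma\mapsto\omega(\gamma\circ\phi)$ does not vanish on all standard germs. By the chain rule, this map is again a jet differential with values in the same bundle. We use it in place of $\omega$.

For each $\nu$, the field $F_m$ is freely generated over $\C$ by $z$, the $x_j$, and the $a_{j\mu}$ with $\mu\neq\nu$. Choose a non-zero polynomial $\Omega'_\nu$ in these generators such that:
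\begin{itemize}
\item it is divisible by the shifts of $P_\nu$ by $0,\dots,m-1$;
\item the set $\{\Omega_\nu'\neq0\}$ is identified with an open subset of $\X$ on which $L$ and $H$ are trivial.
\end{itemize}
On standard germs in this set, $\omega$ equals a non-zero polynomial $\Omega''_\nu$ in the generators and their derivatives, divided by a power of $\Omega_\nu'$. Let $\Phi_\nu$ be the relation that Lemma~\ref{elim} associates with $\Omega_\nu'\Omega''_\nu$, and put $\Phi=\Phi_1\cdots\Phi_l$.

Suppose that $\Phi[\mathbf{a}]\not\equiv0$ and that $f$ is a proper solution. Choose $\nu$ with $P_\nu(z,f_0,\dots,f_n)\not\equiv0$. By Lemma~\ref{elim}, $\Omega'_\nu\Omega''_\nu$ does not vanish identically for $f$ and $\mathbf{a}$. Hence
\[
z\longmapsto\bigl(z,f_0,\dots,f_{m+n-1},\mathbf{a}(z),\dots,\mathbf{a}(z+m-1)\bigr)
\]
defines a meromorphic, and therefore holomorphic, map $g:\C\to\X$ with $\omega(g)\not\equiv0$. Lemma~\ref{jet} gives
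\[
2s\,T_L(r,g)\leq c\,T_H(r,g)+O\bigl(\log r+\log^+T_L(r,g)\bigr).
\]
Now $T_H(r,g)\leq\sum_{j,\nu}T(r,a_\nu(z+j))+O(\log r)$. Since $L$ is ample and $x_0\circ g=f$, we also have $T(r,f)\leq C'T_L(r,g)+O(1)$, with $C'$ independent of $g$. This proves \eqref{estimate}.

Finally, choose $z_0$ such that $\Phi$ remains a non-zero polynomial when $z=z_0$. If $e$ is large, Hermite interpolation allows us to prescribe arbitrarily the finitely many values $a_\nu^{(i)}(z_0+j)$ that occur in $\Phi$. So $\Phi[\mathbf{a}](z_0)\neq0$ defines a non-empty Zariski open set of polynomials of degree at most $e$. For these coefficients, \eqref{estimate} gives $T(r,f)=O(\log r)$, and $f$ is rational.
\end{proof}

\subsection{Equation \eqref{eq} with one general coefficient}

Let $Q(z,x_0,\dots,x_n)$ be any rational function that depends on $x_0$ and $x_n$. Clearing the denominator turns \eqref{forced} into \eqref{eq} with $l=1$. Every solution of \eqref{forced} is proper, since the denominator of $Q$ must not vanish identically along it.

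Define $S^\pm$ by \eqref{schw}, with $Q$ in place of $Q_\nu$. Let $Q_{(j)}$ and $S^\pm_{(j)}$ be the values of $Q$ and $S^\pm$ at $(z+j,x_j,\dots,x_{j+n})$, and put
\[
\mathcal{D}^\pm=\det\frac{\partial\bigl(Q_{(0)},\dots,Q_{(n-1)},S^\pm_{(0)},\dots,S^\pm_{(n-1)}\bigr)}{\partial(x_0,\dots,x_{2n-1})}.
\]
These two rational functions give a test that can be carried out in finitely many steps.

\begin{theorem}\label{test}
Suppose that neither $\mathcal{D}^+$ nor $\mathcal{D}^-$ vanishes identically. Then the conclusions of Theorem~\ref{gentype} hold for equation \eqref{forced}. In particular, for a general polynomial $a$ of large degree, \eqref{forced} has no transcendental meromorphic solution.
\end{theorem}

Theorem~\ref{test} is a reduction theorem of Malmquist type. Indeed, suppose that \eqref{forced} has a transcendental meromorphic solution for every polynomial $a$ in a Zariski dense set, in arbitrarily large degrees. Then $\mathcal{D}^+\equiv0$ or $\mathcal{D}^-\equiv0$. For that sign, the functions $S^\pm_{(0)},\dots,S^\pm_{(n-1)}$ are algebraically dependent over $k_n$. So the explicit substitution $u=S^\pm(z,f_0,\dots,f_n)$ leads identically to an algebraic difference equation of order less than $n$ for $u$. For an explicit equation, one of the functions $S^\pm$ is simply zero.

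\begin{proof}[Proof of Theorem~\ref{test}]
By the Jacobian criterion, $\mathcal{D}^\pm\not\equiv0$ means that the field $F_n=\C(z,x_0,\dots,x_{2n-1})$ is algebraic over $k_n(S^\pm_{(0)},\dots,S^\pm_{(n-1)})$. So Lemma~\ref{big} applies with $m_0=n$, and Theorem~\ref{gentype} gives the assertion.
\end{proof}

The additive and multiplicative forms that are common in the literature can now be treated with an arbitrary middle term.

\begin{corollary}\label{separated}
Let $R_0(z,x)$, $R_n(z,x)$ and $G(z,x_1,\dots,x_{n-1})$ be rational functions. The conclusions of Theorem~\ref{gentype} hold for each of the following equations:
\begin{enumerate}
\item[(1)] $R_n(z,f_n)+R_0(z,f_0)+G(z,f_1,\dots,f_{n-1})=a(z)$, if $R_0$ and $R_n$ have degree at least two in $x$;
\item[(2)] $R_n(z,f_n)\,R_0(z,f_0)\,G(z,f_1,\dots,f_{n-1})=a(z)$, if $G\not\equiv0$ and, for general $z$, each of $R_0$ and $R_n$ has in total at least three distinct zeros and poles on the Riemann sphere.
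\end{enumerate}
\end{corollary}

\begin{proof}
Fix a general $z$ and put $w=R_n(z,x_n)$. In case (1) we have $S^+=\{x_n,w\}$, and in case (2) we have $Q^2S^+=w^2\{x_n,w\}$. Both are functions of $z$ and $x_n$ alone.

If $\{x_n,w\}$ is independent of $x_n$, then $x_n$ is a M\"obius transform of $w$ or of $e^{\lambda w}$. If $w^2\{x_n,w\}$ is independent of $x_n$, then $x_n$ is a M\"obius transform of $\log w$ or of $w^\lambda$. Since $w$ is rational in $x_n$, it has degree one in the first case and is a power of a M\"obius transformation in the second. Both possibilities are excluded by the hypotheses.

Hence $x_n,\dots,x_{2n-1}$ are algebraic over $k_n(S^+_{(0)},\dots,S^+_{(n-1)})$, and therefore so is $F_n$. Thus $\mathcal{D}^+\not\equiv0$. The same argument gives $\mathcal{D}^-\not\equiv0$.
\end{proof}

For a concrete coefficient, take the Riemann zeta function. By a theorem of Ostrowski \cite{Ostrowski}, it satisfies no algebraic differential-difference equation with real shifts, so $\Phi[\zeta]\not\equiv0$ for every relation $\Phi$. It follows, for example, that every meromorphic solution of
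\[
f(z+2)^2+f(z)^2=R(z,f(z+1))+\zeta(z),
\]
with any rational $R$, satisfies $T(r,f)=O(r\log r)$.

\section{Equation \eqref{sparse} with primitive $\A$}\label{sparsesec}

Equation \eqref{sparse} is the case of \eqref{eq} in which $P_0=0$ and $P_1,\dots,P_l$ are the monomials $x^I=x_0^{I_0}\cdots x_n^{I_n}$, $I\in\A$. Every solution $f\not\equiv0$ is proper. Theorem~\ref{main} follows at once from the two theorems of this section.

\subsection{Equation \eqref{sparse} with $\min\{d_0,d_n\}\geq2$}

When the equation is implicit in both directions, we have the following result.

\begin{theorem}\label{implicit}
Suppose that $\A$ is primitive and that $d_0,d_n\geq2$. Then some prolongation of \eqref{sparse} is of general type, and so the conclusions of Theorem~\ref{gentype} hold.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{big} for the sign $+$. The other sign is handled by reversing the order of the variables, which preserves primitivity.

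We first show that every monomial $x^{I-J}$, $I,J\in\A$, is algebraic over $k_1(S_I^+:I\in\A)$. Work in $F_1$ and put $b_I=a_Ix^I$. Then $[b_I]$ is a generic point over $\C$ of the hyperplane
\[
\Lambda=\Bigl\{\sum_I b_I=0\Bigr\}\subset\Pj^{|\A|-1}.
\]
Since $x^{I-J}=(b_I/b_J)(a_J/a_I)$, it suffices to prove that the ratios $b_I/b_J$ are algebraic over $\C(a_I^2S_I^+:I\in\A)$.

For $i\geq1$ put $q_i(I)=\sum_J(J_n-I_n)^ib_J$. On $\Lambda$, the form $q_1=q_1(I)=\sum_JJ_nb_J$ does not depend on $I$. With $y=\log x_n$ we have $\partial^iQ_I/\partial y^i=-x^{-I}q_i(I)$. The chain rule for the Schwarzian derivative gives
\[
S_I^+=\frac{-\frac12-\{Q_I,y\}}{(\partial Q_I/\partial y)^2},
\]
and therefore
\begin{equation}\label{formula}
a_I^2S_I^+=b_I^2\,\frac{3q_2(I)^2-2q_1q_3(I)-q_1^2}{2q_1^4}.
\end{equation}
We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $I_n$ takes only the values $0$ and $d_n$.
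\medskip

Here $q_2(I)=\pm d_nq_1$ and $q_3(I)=d_n^2q_1$. So \eqref{formula} becomes
\[
a_I^2S_I^+=\frac{d_n^2-1}{2}\cdot\frac{b_I^2}{q_1^2}.
\]
Since $d_n\geq2$, the ratios $b_I/b_J$ are algebraic over these functions.

\medskip
\noindent\textbf{Case 2:} $I_n$ takes at least three values.
\medskip

Now $1$, $I_n$ and $I_n^2$ are linearly independent functions on $\A$. Hence $\Lambda'=\Lambda\cap\{q_1=0\}$ is a hyperplane in $\Lambda$, and $q_2=\sum_JJ_n^2b_J$ does not vanish identically on $\Lambda'$. On $\Lambda'$ we have $q_2(I)=q_2$ for every $I$.

Consider the rational map $\psi=[1:(a_I^2S_I^+)_{I}]$ from $\Lambda$ to $\Pj^{|\A|}$. Multiplying its coordinates by $2q_1^4$, we see from \eqref{formula} that $\psi$ is defined at a general point of $\Lambda'$ and equals $[0:(b_I^2)_I]$ there. So the closure of $\psi(\Lambda)$ contains a subvariety of dimension $\dim\Lambda-1$ on which the first coordinate vanishes. This closure is irreducible, and the first coordinate does not vanish identically on it. Its dimension is therefore $\dim\Lambda$. Thus $\psi$ is generically finite, as required.

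\medskip
It remains to use primitivity. Fix $J\in\A$. There are a positive integer $h$ and polynomials $u_I\in\mathbb{Z}[t]$, all of degree less than some $m_1$, such that
\[
\sum_{I}u_I(t)\,\bigl(I(t)-J(t)\bigr)=h .
\]
This identity says that $x_j^h$ is a product of integer powers of the shifts by $j,\dots,j+m_1-1$ of the monomials $x^{I-J}$. Take $m_0=m_1+n$. Then $x_0,\dots,x_{n-1}$ are algebraic over $k_{m_0}(S^+_{jI}:0\leq j<m_0,\ I\in\A)$, and hence so is $F_{m_0}$. Lemma~\ref{big} completes the proof.
\end{proof}

\subsection{Equation \eqref{sparse} with $\min\{d_0,d_n\}=1$}

For an explicit equation, we construct a solution that tends to a fixed point of the limiting autonomous equation. Constructions of this kind are classical; see Harris and Sibuya \cite{HS} and, for the use of Laplace integrals, Braaksma \cite{Braaksma}. We give a direct proof, because we also need to know that the solution is transcendental.

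\begin{theorem}\label{explicit}
Suppose that $\A$ is primitive and that $d_0=1$ or $d_n=1$. Then, for every $e\geq1$ and very general polynomials $a_I$ of degree at most $e$, equation \eqref{sparse} has a transcendental meromorphic solution.
\end{theorem}

\begin{proof}
Replacing $f(z)$ by $f(-z)$ if necessary, we may assume that $d_n=1$. Let $\alpha_I$ be the coefficient of $z^e$ in $a_I$, and put $|I|=I_0+\cdots+I_n$. Let $V$ be the set of pairs $(\mathbf{a},c)$ with $c\in\C^*$ and $\sum_I\alpha_Ic^{|I|}=0$. It is a vector bundle over $\C^*$, so it is irreducible, and it has the same dimension as the space of coefficients. On $V$ define
\[
\chi_i=\sum_II_i\,\alpha_Ic^{|I|-1},\qquad \chi(t)=\sum_{i=0}^n\chi_it^i .
\]
The functions $I_0$ and $I_n$ are not constant on $\A$. Neither is $|I|=I(1)$, because $\A$ is primitive. Hence the open subset $V^\circ\subset V$ on which $\chi_0\chi_n\chi(1)\neq0$ is non-empty. Since $\chi(1)\neq0$, the projection from $V^\circ$ to the space of coefficients is \'etale. Its image is therefore Zariski open and dense.

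We first construct a solution for each $(\mathbf{a},c)\in V^\circ$. Put $g(z)=f(z+n)-c$ and divide \eqref{sparse} by $z^e$. The equation takes the form
\begin{equation}\label{local}
\sum_{i=0}^n\chi_i\,g(z+i-n)=G\bigl(1/z,\,g(z-n),\dots,g(z)\bigr),
\end{equation}
where $G$ is a polynomial each of whose monomials is divisible by $1/z$ or has degree at least two in the other variables.

Choose $\theta\in(-\pi/2,\pi/2)$ such that the ray $\ell=e^{i\theta}[0,\infty)$ contains no zero of the function $\kappa(t)=\sum_j\chi_je^{(j-n)t}$. This is possible because $\kappa(0)=\chi(1)\neq0$ and the zeros are countable. As $\kappa(t)\to\chi_n\neq0$ along $\ell$, the function $1/\kappa$ is bounded on $\ell$. We look for $g$ in the form
\[
g(z)=\int_\ell e^{zt}\,\hat g(t)\,dt,\qquad \|\hat g\|=\int_\ell|\hat g(t)|\,e^{-\rho|t|}\,|dt|<\infty .
\]
Such a function is holomorphic in the half-plane $\Pi=\{\operatorname{Re}(ze^{i\theta})<-\rho\}$. The operations in \eqref{local} transform as follows:
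\begin{itemize}
\item products correspond to convolutions, for which the norm is submultiplicative;
\item $1/z$ corresponds to the constant $-1$, which has norm $1/\rho$;
\item a shift $z\mapsto z-j$, $j\geq0$, corresponds to multiplication by $e^{-jt}$, which does not increase the norm.
\end{itemize}
So \eqref{local} follows from a fixed point equation $\hat g=\widehat G(\hat g)/\kappa$. Its right-hand side has norm $O(1/\rho)$ at $\hat g=0$, and it has Lipschitz constant $O(\rho^{-1/2})$ on the ball $\|\hat g\|\leq\rho^{-1/2}$. For large $\rho$ it is a contraction of this ball into itself. We obtain a solution $f$ of \eqref{sparse} in a translate of $\Pi$, with $f(z)\to c$ as $z\to-\infty$ along the real axis.

Since $d_n=1$, equation \eqref{sparse} reads $Af_n+B=0$, where $A$ and $B$ are polynomials in $z,f_0,\dots,f_{n-1}$. Along our solution $A/z^e\to\chi_n\neq0$, so $A\not\equiv0$. The formula $f_n=-B/A$ now continues $f$ meromorphically to the right, one unit at a time, and hence to all of $\C$.

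We next show that $f$ is transcendental for very general coefficients. If $f$ is rational, then its expansion at infinity is a formal solution
\[
c+\sum_{i\geq1}\gamma_iz^{-i}.
\]
Because $\chi(1)\neq0$, there is exactly one such formal solution, and each $\gamma_i$ is a regular function on $V^\circ$. By Kronecker's theorem, the series represents a rational function if and only if the Hankel matrix $(\gamma_{i+j-1})_{i,j\geq1}$ has finite rank. Let $V_\delta\subset V^\circ$ be the closed subset on which this rank is at most $\delta$. It is enough to prove that $V_\delta\neq V^\circ$ for every $\delta$, for then the projection of $V_\delta$ lies in a proper algebraic subset of the space of coefficients.

Suppose that $V_\delta=V^\circ$. Fix admissible values of $c$ and of the $\alpha_I$, and fix $J\in\A$. Take $a_I=\alpha_Iz^e$ for $I\neq J$, and $a_J=\alpha_Jz^e+\varepsilon z^{e-1}$. The formal solution is $c+\varepsilon h(z)+O(\varepsilon^2)$, where
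\begin{equation}\label{variation}
\sum_{i=0}^n\chi_i\,h(z+i)=-\frac{c^{|J|}}{z}.
\end{equation}
Divide the Hankel matrix by $\varepsilon$ and let $\varepsilon\to0$. This shows that the Hankel matrix of $h$ has rank at most $\delta$, so $h$ is rational.

By \eqref{variation}, $h$ has a pole. Let $z_-$ and $z_+$ be its leftmost and rightmost poles in one class modulo $\mathbb{Z}$. Since $\chi_0\chi_n\neq0$, the left-hand side of \eqref{variation} has poles at the two distinct points $z_+$ and $z_--n$. The right-hand side has only one pole. This contradiction completes the proof.
\end{proof}

\section{Discussion}\label{discussion}

Theorems~\ref{implicit} and~\ref{explicit} show that, for primitive $\A$ and very general polynomial coefficients of large degree, three conditions are equivalent: equation \eqref{sparse} has a transcendental meromorphic solution, it is explicit in one direction, and none of its prolongations is of general type. In these equations, general type plays the part that genus at least two plays in the first order.

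The assumption of primitivity can be removed from the necessary condition. For an arbitrary $\A$, let $g(t)=\sum_ig_it^i\in\mathbb{Z}[t]$ be the greatest common divisor over $\mathbb{Q}$ of the polynomials $I(t)-J(t)$, normalized to have coprime integer coefficients. Fix $J\in\A$. By Gauss's lemma, $I(t)-J(t)=g(t)I'(t)$ with $I'\in\mathbb{Z}[t]$. If $f\not\equiv0$ solves \eqref{sparse}, then
\begin{equation}\label{subst}
u(z)=\prod_if(z+i)^{g_i}
\end{equation}
solves the equation with the same coefficients and with exponents $I'$. That equation has order $n-\deg g$. If this order is positive, its set of exponents is primitive. If the order is zero, $u$ is algebraic and meromorphic, hence rational.

Theorem~\ref{implicit} therefore gives the following alternative for every $\A$ and general polynomial coefficients of large degree. Either the equation for $u$ is explicit in one direction, or $u$ is rational and $f$ satisfies the binomial equation \eqref{subst}. We have not determined when, conversely, \eqref{subst} can be solved for $f$.

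The main limitation of our results concerns special coefficients. Theorem~\ref{gentype} confines them to the solutions of a single algebraic differential-difference equation $\Phi=0$. But $\Phi$, and with it the number $e_0$, comes from Theorem~\ref{demailly} and is not computed here. Constants and polynomials of low degree may satisfy $\Phi=0$, and for such coefficients we assert no non-existence result. A list of the exceptional equations in order $n\geq2$, comparable to the one that Zhang and Korhonen found for \eqref{first}, remains an open problem.

\end{document}
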